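\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\check H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Refinable maps and local fundamental groups of absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ford--Kozlowski problem of whether the image of a compact ANR under a refinable map must be an ANR. We prove that this holds for all ANRs of dimension at most two. We also prove it in every dimension, finite or infinite, when all but countably many point inverses have dimension at most one. More generally, a refinable map on a compact ANR is cell-like, with an ANR image, unless there is a nondegenerate continuum of points at which the image is not locally simply connected and over which the point inverses fail a Noetherian condition on fundamental groups. The proofs turn refinements into surjective endomorphisms of local fundamental groups. We control their kernels by means of the Hilbert basis theorem, Dunwoody's tracks, and Kaplansky's theorem on group rings. The unrestricted problem remains open in dimensions three and higher.
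\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In \cite{FR}, Ford--Rogers introduced the \emph{refinable maps} of compacta. These are the maps $r\colon X\to Y$ which can be uniformly approximated by surjections with arbitrarily small point inverses. In \cite{FK}, Ford--Kozlowski took up the problem of whether $Y$ must be an absolute neighborhood retract (ANR) when $X$ is one. They gave an affirmative answer for finite dimensional $X$ under additional local hypotheses, notably when $Y$ is locally simply connected. Kato \cite{Kat} related the local connectivity of $Y$ to the shapes of the point inverses. Here we solve the problem for all $X$ of dimension at most two (see Corollary \ref{cor:dim2}). We also solve it for arbitrary $X$ when only countably many point inverses have dimension greater than one (see Corollary \ref{cor:countable}). The latter case includes the quotient maps $X\to X/A$, with no hypothesis on the closed set $A$.

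The difficulty lies in fundamental groups. The point inverses of $r$ are always acyclic, and we show that $Y$ is an ANR exactly when they all have Property $UV^1$, whatever the dimension of $X$ (see Theorem \ref{thm:criterion}). To obtain this property, we use the refinements of $r$ to construct self-maps of $X$ which move points very little as measured in $Y$. These self-maps are locally surjective on fundamental groups, and they kill all loops lying sufficiently near a point inverse (see Proposition \ref{prop:collapse}). Such loops would be trivial if surjective endomorphisms were injective. However, the groups in question need not be Hopfian, and the self-maps need not preserve any given open set.

We give two ways around these obstacles. First, we treat a point inverse whose neighborhoods have fundamental groups factoring through equationally Noetherian groups, such as linear groups (see Theorem \ref{thm:noeth}). For this we adapt the familiar proof that finitely generated equationally Noetherian groups are Hopfian. This covers all point inverses of dimension at most one. Second, we show that the set of points of $Y$ over which Property $UV^1$ fails is either empty or contains a nondegenerate continuum (see Theorem \ref{thm:continuum}). Here the local groups are arbitrary. We show that a long sequence of endomorphisms with nested supports forces a free product decomposition, and that this in turn forces the last endomorphism to be injective (see Theorem \ref{thm:nested}). The decomposition comes from the method of tracks of Dunwoody \cite{Dun}, applied much as in Delzant's work on acylindrical accessibility \cite{Del}.

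Finally, we combine these results in Theorem \ref{thm:main}. We do not settle the problem in full, and we describe in \ref{sec:remaining} what a counterexample would have to look like.

We use the basic theory of ANRs and cell-like maps as in \cite{Lac} and \cite{MS}, and of groups acting on trees as in \cite{Ser}. A \emph{compactum} is a compact metric space. Section \ref{sec:5} is purely group theoretic and may be read on its own. A reader interested only in finite dimensional ANRs may replace most of Section \ref{sec:3} by the results of \cite{FK}.

The sections are as follows:
\begin{enumerate}
\item[1.] Introduction
\item[2.] Approximate inverses of refinable maps
\item[3.] Property $UV^1$ is sufficient
\item[4.] Noetherian point inverses have Property $UV^1$
\item[5.] Nested endomorphisms give free splittings
\item[6.] Exceptional sets contain continua
\item[7.] Refinable images of ANRs
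\end{enumerate}

\section{Approximate inverses of refinable maps}\label{sec:2}

We now construct the self-maps on which our arguments depend. The first two lemmas are known, but we include proofs to fix the estimates.

\subsection{Refinable maps}\label{sec:conv}
For a map $r\colon X\to Y$ of compacta, an \emph{$\eps$--refinement} of $r$ is a surjective map $f\colon X\to Y$ with $d(f,r)<\eps$ and with $\diam f^{-1}(y)<\eps$ for each $y\in Y$. The map $r$ is \emph{refinable} when it has an $\eps$--refinement for each $\eps>0$. This notion does not depend on the metrics, and it implies that $r$ is onto.

Except in Section \ref{sec:5}, \emph{we let $r\colon X\to Y$ be a refinable map where $X$ is a compact ANR}. Then $Y$ is a locally connected compactum, and hence is uniformly locally path connected. We write $N_\eps(S)$ for the open $\eps$--neighborhood of a set $S$, and write $V'\Subset V$ when the closure of $V'$ lies in $V$. Each neighborhood of $r^{-1}(y)$ contains $r^{-1}V$ for some neighborhood $V$ of $y$. A homotopy in $X$ is called \emph{$\eps$--small over $Y$} when $r$ carries each of its tracks to a set of diameter less than $\eps$.

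We use two standard properties of $X$. Sufficiently close maps into $X$ are joined by an arbitrarily small homotopy, which is stationary where they agree. Also, $1_X$ is joined by an arbitrarily small homotopy to a map factoring through a finite polyhedron. By the latter property, the inclusion of a compact set in an open subset of $X$ factors up to homotopy through a finite polyhedron.

Our starting point is essentially Eilenberg's theorem \cite{Eil} on maps with small point inverses.

\begin{lem}\label{lem:inverse}
For each $\eta>0$, there are maps $f\colon X\to Y$ and $g\colon Y\to X$ with $d(f,r)<\eta$ and $d(rg,1_Y)<\eta$, together with a homotopy $1_X\simeq gf$ which is $\eta$--small over $Y$.
\end{lem}

\begin{proof}
Embed $X$ in a Hilbert space, and let $\sigma$ be a retraction of a neighborhood onto $X$. Choose $\delta<\eta/2$ such that, for each $x\in X$, the map $r\sigma$ is defined on the $\delta$--ball about $x$ and carries it to a set of diameter less than $\eta/2$. Let $f$ be a $\delta$--refinement of $r$. Since $f$ is closed, $Y$ has a finite cover by nonempty open sets $W_i$ with $\diam f^{-1}W_i<\delta$. Choose points $x_i\in f^{-1}W_i$ and a subordinate partition of unity $\{\lambda_i\}$, and put $g_0(y)=\sum_i\lambda_i(y)x_i$.

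Then $g_0f(x)$ lies in the $\delta$--ball about $x$. Since $f$ is onto, $g=\sigma g_0$ is defined on $Y$, and $\sigma$ carries the linear homotopy to a homotopy $1_X\simeq gf$ which is $(\eta/2)$--small over $Y$. For $y=f(x)$, we have
\[
d(rg(y),y)\leq d(rgf(x),r(x))+d(r(x),f(x))<\eta.\qedhere
\]
\end{proof}

\begin{lem}[see \cite{FR}]\label{lem:monotone}
The point inverses of $r$ are connected, and $r^{-1}V$ is path connected for each connected open $V\subset Y$.
\end{lem}

\begin{proof}
Let $x,x'\in r^{-1}(y)$, let $V$ be a neighborhood of $y$, and choose a connected neighborhood $V'\Subset V$ of $y$. For small $\eta$ in Lemma \ref{lem:inverse}, the connected set $g(V')$ lies in $r^{-1}V$ and contains $gf(x)$ and $gf(x')$. These points are joined to $x$ and $x'$ by paths in $r^{-1}V$. Thus $r^{-1}(y)$ lies in a single component of each of its neighborhoods, and so is connected. The rest follows since $r$ is a closed surjection and $X$ is locally path connected.
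\end{proof}

In particular, paths lift approximately. Given a path $\omega$ in $Y$, points $x_0$ and $x_1$ over its ends, and $\delta>0$, there is a path $\beta$ from $x_0$ to $x_1$ with $d(r\beta,\omega)<\delta$. To see this, cut $\omega$ into pieces lying in connected open sets of diameter less than $\delta$, choose points over the division points, and join them using Lemma \ref{lem:monotone}.

\begin{defn}\label{defn:collapse}
An \emph{$\eps$--collapse} is a map $\phi=gr\colon X\to X$, where $g\colon Y\to X$ has $d(rg,1_Y)<\eps$, with the following property. For each path $\alpha\colon I\to X$, there is a path $\beta$ with the same ends and a homotopy $H\colon\alpha\simeq\phi\beta$ such that:
\begin{enumerate}
\item[(i)] $\beta$ and $H$ lie in $r^{-1}N_\eps(r\alpha(I))$;
\item[(ii)] for $i=0,1$, the track of $H$ at the end $i$ lies in $r^{-1}N_\eps(r\alpha(i))$;
\item[(iii)] these two tracks coincide when $\alpha$ is a loop.
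\end{enumerate}
\end{defn}

An $\eps$--collapse has $d(r\phi,r)<\eps$. Moreover, it carries small neighborhoods of $r^{-1}(y)$ into small neighborhoods of the point $g(y)$, and is therefore null-homotopic near $r^{-1}(y)$.

\begin{prop}\label{prop:collapse}
There is an $\eps$--collapse for each $\eps>0$.
\end{prop}

\begin{proof}
Choose $\eta<\eps/4$ such that points of $Y$ at distance less than $\eta$ are joined by paths of diameter less than $\eps/4$. Take $f$ and $g$ as in Lemma \ref{lem:inverse}. Given $\alpha$, let $\tau_i$ be such a path from $r\alpha(i)$ to $f\alpha(i)$, with $\tau_0=\tau_1$ when $\alpha$ is a loop. Then $\omega=\tau_0\cdot f\alpha\cdot\tau_1^{-1}$ lies in $N_{\eps/4}(r\alpha(I))$.

Let $\beta$ be an approximate lift of $\omega$ from $\alpha(0)$ to $\alpha(1)$. We take it so close that $d(r\beta,\omega)<\eps/4$, and that $g\omega\simeq gr\beta$ by a homotopy which fixes the ends and is $(\eps/4)$--small over $Y$. Now let $H$ be the composite homotopy
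\[
\alpha\simeq gf\alpha\simeq g\omega\simeq gr\beta,
\]
where the first step comes from Lemma \ref{lem:inverse} and the second draws the ends along the paths $g\tau_i$. Conditions (i)--(iii) follow since $d(rg,1_Y)<\eps/4$.
\end{proof}

\section{Property $UV^1$ is sufficient}\label{sec:3}

We now reduce our problem to one about loops. A compact set $A\subset X$ has \emph{Property $UV^n$} when each neighborhood $U$ of $A$ contains a neighborhood $U'$ such that every map $S^k\to U'$ with $0\leq k\leq n$ is null-homotopic in $U$. It is \emph{cell-like} when it is contractible in each of its neighborhoods, and $r$ is \emph{cell-like} when its point inverses are. We say that $Y$ is \emph{locally simply connected at $y$} when each neighborhood $V$ of $y$ contains a neighborhood whose loops are null-homotopic in $V$.

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
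\item[\rm(i)] $Y$ is an ANR;
\item[\rm(ii)] $Y$ is locally simply connected at each point;
\item[\rm(iii)] each point inverse of $r$ has Property $UV^1$;
\item[\rm(iv)] $r$ is cell-like.
\end{enumerate}
\end{thm}

For finite dimensional $X$, this goes back to \cite{FK}; see also \cite{Kat}. We prove it in \ref{sec:proofcrit} using three lemmas, of which the first two are in the spirit of those papers.

\begin{lem}\label{lem:lc1}
If $Y$ is locally simply connected at $y$, then $r^{-1}(y)$ has Property $UV^1$.
\end{lem}

\begin{proof}
Given a neighborhood $V$ of $y$, choose connected open neighborhoods $V_3\Subset V_2\subset V_1\Subset V$ such that loops in $V_2$ are null-homotopic in $V_1$. Take $\eta$ small in Lemma \ref{lem:inverse}. Then a loop $\alpha$ in $r^{-1}V_3$ is homotopic in $r^{-1}V$ to $gf\alpha$, where $f\alpha$ lies in $V_2$ and $g(V_1)\subset r^{-1}V$. Hence $\alpha$ is null-homotopic in $r^{-1}V$. The case $k=0$ is covered by Lemma \ref{lem:monotone}.
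\end{proof}

\begin{lem}\label{lem:acyclic}
Each point inverse $A=r^{-1}(y)$ has trivial reduced \v Cech cohomology with integer coefficients.
\end{lem}

\begin{proof}
Since $A$ is connected, it suffices to show $\Hc^q(A)=0$ for $q\geq1$ with coefficients in $\Q$ or $\Z/p$. Fix $q$ and such a field. Let $C_t$ be the closed $t$--ball about $y$, and let $D_t=r^{-1}C_t$. For $0<s<t$, the rank $a(s,t)$ of $\Hc^q(D_t)\to\Hc^q(D_s)$ is finite by \ref{sec:conv}, and it does not decrease when the interval $[s,t]$ shrinks. A monotone integer-valued function of a real variable is constant on some interval. Hence there are arbitrarily small numbers
\[
0<s_1<s_2<s_3<t_3<t_2<t_1
\]
with $a(s_1,t_1)=a(s_3,t_3)$. Call this common value $a$.

For small $\eta$ in Lemma \ref{lem:inverse}, the inclusion $D_{s_1}\subset D_{t_1}$ is homotopic to
\[
D_{s_1}\xrightarrow{\ f\ }C_{s_2}\subset C_{t_2}\xrightarrow{\ g\ }D_{t_1}.
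\]
Thus $\Hc^q(C_{t_2})$ has an $a$--dimensional subspace $M$ which restricts injectively to $C_{s_2}$. Now take $\eta$ smaller still. Then $g(C_{s_2})\subset D_{s_3}$, and $rg\colon C_{s_2}\to C_{t_2}$ agrees with the inclusion on $M$, because $M$ comes from the nerve of a single finite cover. Hence $r^*\colon M\to\Hc^q(D_{s_3})$ is injective.

Its image lies in that of $\Hc^q(D_{t_3})$, and the two must coincide since both have dimension $a$. Thus each class on $D_{t_3}$ agrees on $D_{s_3}$ with a class pulled back by $r$, and therefore vanishes on $A$. The lemma follows by the continuity of \v Cech cohomology.
\end{proof}

\begin{lem}\label{lem:control}
Suppose each point inverse of $r$ has Property $UV^1$. Then for each $\eta>0$ there is an $\eps>0$ with the following property: every map $\phi\colon X\to X$ with $d(r\phi,r)<\eps$ is joined to $1_X$ by a homotopy which is $\eta$--small over $Y$.
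\end{lem}

\begin{proof}
By the Hurewicz theorem of shape theory and universal coefficients, a compact set with Property $UV^1$ and trivial reduced integral \v Cech cohomology has Property $UV^n$ for all $n$ (see \cite{Lac} and \cite{MS}). By Lemma \ref{lem:acyclic}, this applies to each point inverse.

Choose a finite polyhedron $P$ and maps $a\colon X\to P$ and $b\colon P\to X$, with a homotopy $1_X\simeq ba$ which is $(\eta/4)$--small over $Y$. Let $n=\dim P$. There is an $\eps<\eta/8$ such that any maps $u,v\colon P\to X$ with $d(ru,rv)<\eps$ are joined by a homotopy which is $(\eta/4)$--small over $Y$. This follows in the usual way by extending over the cells $\sigma\times I$ for a fine triangulation of $P$, since Property $UV^n$ holds uniformly over the compactum $Y$. Applying it to $\phi b$ and $b$, we obtain homotopies
\[
\phi\simeq\phi ba\simeq ba\simeq1_X
\]
which are respectively $(\eta/2)$--, $(\eta/4)$-- and $(\eta/4)$--small over $Y$.
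\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:proofcrit}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are standard, and (ii)$\Rightarrow$(iii) is Lemma \ref{lem:lc1}. Assume (iii). By Lemma \ref{lem:control}, there are maps $gr$ joined to $1_X$ by homotopies which are arbitrarily small over $Y$. Since $gr$ is constant on each point inverse, we obtain (iv).

For (i), use Lemmas \ref{lem:inverse} and \ref{lem:control} to choose maps $g_k\colon Y\to X$ inductively, with $d(rg_k,1_Y)<2^{-k}$, such that there are homotopies $g_kr\simeq1_X$ and $g_k\simeq g_krg_{k+1}$ which are $2^{-k}$--small over $Y$. The second homotopy exists once $rg_{k+1}$ is close enough to $1_Y$. Then
\[
g_k\simeq g_krg_{k+1}\simeq g_{k+1}
\]
by a homotopy which is $2^{1-k}$--small over $Y$. Compose these homotopies with $r$, and concatenate them from the $k$-th onward. They converge uniformly to $1_Y$, and so give a homotopy $rg_k\simeq1_Y$ whose tracks have diameter at most $2^{2-k}$. Thus $Y$ is dominated by the ANR $X$ through arbitrarily small homotopies, and $Y$ is an ANR by Hanner's theorem \cite{Han}.\qed

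\medskip
The proof also shows that $r$ is a homotopy equivalence when these conditions hold.

\section{Noetherian point inverses have Property $UV^1$}\label{sec:4}

We now establish Property $UV^1$ for a large class of point inverses, with no assumption on the neighboring ones.

\subsection{Noetherian groups and compacta}\label{sec:noethdef}
For groups $\Gamma$ and $L$, call a normal subgroup of $\Gamma$ \emph{$L$--closed} when it is an intersection of kernels of homomorphisms $\Gamma\to L$. The group $L$ is \emph{equationally Noetherian} when the $L$--closed subgroups of each finitely generated group satisfy the ascending chain condition. This is the coefficient-free form of the notion in \cite{BMR}.

Each subgroup $L$ of $GL_d(k)$, for a field $k$, is equationally Noetherian by the Hilbert basis theorem. Indeed, an $L$--closed subgroup is determined by the Zariski closed set of representations in $\Hom(\Gamma,GL_d(k))$ which kill it. In particular, finitely generated free groups are equationally Noetherian.

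A continuum $A\subset X$ will be called \emph{Noetherian} when each connected open neighborhood $U$ of $A$ contains a connected open neighborhood $U'$ such that $\pi_1U'\to\pi_1U$ factors through an equationally Noetherian group.

\begin{thm}\label{thm:noeth}
If a point inverse of $r$ is Noetherian, then it has Property $UV^1$.
\end{thm}

\begin{proof}
Suppose that $A=r^{-1}(y)$ is Noetherian but lacks Property $UV^1$. Since $A$ is connected, it has a connected open neighborhood $U$ such that each neighborhood of $A$ contains a loop which is essential in $U$. Hence there are a connected open neighborhood $V$ of $y$, an equationally Noetherian group $L$, and a homomorphism
\[
\rho\colon\pi_1(r^{-1}V)\longrightarrow L
\]
which is nontrivial on some loop in each neighborhood of $A$. Here and below, a free loop is viewed as a conjugacy class.

Choose connected open neighborhoods $W\Subset V_0\Subset V_1\Subset\cdots$ of $y$, all lying in $V$ and with closures in $V$. Put $G_n=\pi_1(r^{-1}V_n)$, using a basepoint in $A$. By \ref{sec:conv}, the image of $\pi_1(r^{-1}W)$ lies in a finitely generated subgroup $\Gamma\subset G_0$. Choose $\eta>0$ with $N_{2\eta}(y)\subset W$, and choose $\eps_n>0$ for $n\geq1$ with $\sum_n\eps_n<\eta$ and $N_{\eps_n}(V_{n-1})\subset V_n$.

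Let $\phi_n=g_nr$ be an $\eps_n$--collapse. It carries $r^{-1}V_{n-1}$ into $r^{-1}V_n$, and so induces a homomorphism $G_{n-1}\to G_n$ after a choice of base path. Let $\Phi_n\colon\Gamma\to G_n$ be the composite of the first $n$ of these, and put
\[
M_n=\bigcap_{\sigma\colon G_n\to L}\ker(\sigma\Phi_n).
\]
These are $L$--closed subgroups of $\Gamma$ with $M_n\subset M_{n+1}$. We obtain a contradiction by showing $M_n\neq M_{n+1}$ for each $n\geq1$.

Choose a loop $\lambda$ in $r^{-1}N_\eta(y)$ with $\rho(\lambda)\neq1$. We take it so near $A$ that $\phi_{n+1}\lambda$ is null-homotopic in $r^{-1}W$, which is possible since $g_{n+1}(y)\in r^{-1}W$. Starting with $\lambda_n=\lambda$, use Definition \ref{defn:collapse} to find loops $\lambda_{n-1},\dots,\lambda_0$ and free homotopies $\lambda_i\simeq\phi_i\lambda_{i-1}$. All of these loops and homotopies lie in $r^{-1}N_{2\eta}(y)\subset r^{-1}W$.

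Thus $\lambda_0$ represents an element $\gamma\in\Gamma$, and $\Phi_n(\gamma)$ lies in the conjugacy class of $\lambda$ in $G_n$. Consequently $\Phi_{n+1}(\gamma)=1$, and so $\gamma\in M_{n+1}$. On the other hand, $\gamma\notin M_n$, as we see by taking $\sigma$ to be the restriction of $\rho$.
\end{proof}

Our main examples come from the following:

\begin{lem}\label{lem:curve}
A continuum $A\subset X$ of dimension at most one is Noetherian.
\end{lem}

\begin{proof}
For an open neighborhood $U$ of $A$, the inclusion $A\subset U$ is homotopic to a composite $A\to P\to U$, where $P$ is a finite connected graph, namely the nerve of a fine cover. Since $P$ and $U$ are ANRs, the map to $P$ and the homotopy extend over a connected open neighborhood $U'$ of $A$. Hence $\pi_1U'\to\pi_1U$ factors through the free group $\pi_1P$.
\end{proof}

\section{Nested endomorphisms give free splittings}\label{sec:5}

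We now prove the group theoretic result which will take the place of the Noetherian hypothesis.

\subsection{Trees with levels}\label{sec:levels}
Let $G$ be a group acting freely and simplicially on a simply connected simplicial complex $K$ of dimension at most two. Let $K_0$ be a $G$--invariant subcomplex which contains all but $c$ orbits of simplices, where $c$ is finite. Thus $G$ is finitely presented relative to the stabilizers of the components of $K_0$.

By a \emph{tree with levels} for $(G,K,K_0)$, we mean a simplicial $G$--tree $T$ with a $G$--invariant map $\ell\colon T\to[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $\ell$ carries vertices to integers, and carries each edge linearly onto an interval $[i,i+1]$;
\item[(ii)] the stabilizer of each component of $K_0$ fixes a vertex of level $0$.
\end{enumerate}
We say that an endomorphism $\Psi$ of $G$ is \emph{inner on} a subgroup $H$ when there is a $k\in G$ with $\Psi(h)=khk^{-1}$ for all $h\in H$.

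\begin{thm}\label{thm:nested}
Let $T$ be a tree with levels for $(G,K,K_0)$, and let $m=4c+6$. Suppose $\Psi_0,\dots,\Psi_m$ are surjective endomorphisms of $G$ such that:
\begin{enumerate}
\item[\rm(a)] $\Psi_i$ is inner on the stabilizer of each component of $\ell^{-1}[0,i]$;
\item[\rm(b)] $\Psi_i$ is trivial on the stabilizer of each component of $\ell^{-1}[i+3,\infty)$.
\end{enumerate}
Then $\Psi_m$ is injective.
\end{thm}

The essential point is that $m$ does not depend on $T$. The theorem will be proved in \ref{sec:proofnested}. Our first lemma is a version of the Kneser--Dunwoody finiteness argument \cite{Dun}.

\begin{lem}\label{lem:tracks}
Under the hypotheses of Theorem \ref{thm:nested}, there are an integer $a$ with $3\leq a\leq m-3$ and a $G$--tree $T'$ with the following properties. The action on $T'$ has no inversions, has finitely many orbits of edges, and has trivial edge stabilizers. Each vertex of $T'$ is of one of three $G$--invariant types:
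\begin{enumerate}
\item[\rm(i)] \emph{low}, with stabilizer preserving a component of $\ell^{-1}[0,a+3]$;
\item[\rm(ii)] \emph{high}, with stabilizer preserving a component of $\ell^{-1}[a,\infty)$;
\item[\rm(iii)] \emph{neutral}, with trivial stabilizer.
\end{enumerate}
Moreover, the stabilizer of each component of $K_0$ fixes a low vertex.
\end{lem}

\begin{proof}
We first construct an equivariant map $h\colon K\to T$. Send each component of $K_0$ to a vertex of level $0$, using \ref{sec:levels}(ii). Send the remaining vertices equivariantly to any vertices of $T$, and map each edge linearly onto a geodesic.

The boundary of a triangle then maps onto a possibly degenerate tripod, whose center is a vertex of $T$. Consider a vertex $v$ of the triangle which does not map to the center. It spans a corner triangle with the two points, on the adjacent sides, which do map to the center. Map this corner affinely onto the corresponding leg of the tripod. Map the part of the triangle outside these corners to the center.

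Call an integer \emph{special} when it is the level of the image of a vertex of $K$, or of the center of one of these tripods. There are at most $c$ nonzero special integers. Hence one of the $c+1$ disjoint intervals $[4i+3,4i+6]$, for $0\leq i\leq c$, contains none of them. Call this interval $[a,a+3]$, and put
\[
R=(\ell h)^{-1}[a,a+3].
\]

The set $R$ misses $K_0$, the vertices of $K$, and the central parts of the triangles. It meets an edge in finitely many disjoint intervals, and $h$ maps each of them homeomorphically onto an arc or a point of $T$. It meets a triangle in finitely many disjoint bands, possibly reduced to segments. Each band joins two such intervals on different sides, and has the same image in $T$ as each of them. Consequently $h$ carries each component of $R$ onto a single arc or point $J$, whose ends have levels in $\{a,a+3\}$. The frontier of the component is the part of it lying over the ends of $J$.

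Call a component of $R$ \emph{crossing} when the ends of $J$ have different levels, and let $R_\times$ be the union of the crossing components. An element of $G$ which preserves a crossing component must fix both ends of $J$. Then $\Psi_a$ both conjugates it and kills it, by (a) and (b). Thus the crossing components have trivial stabilizers.

Let $P_-$ be the union of the closure of $\{\ell h<a\}$ with the components of $R$ whose ends both have level $a$. Let $P_+$ be the union of the closure of $\{\ell h>a+3\}$ with the components whose ends both have level $a+3$. After a subdivision, $P_-$, $R_\times$ and $P_+$ are invariant subcomplexes covering $K$, with $P_-\cap P_+=\emptyset$. Moreover, $\ell h\leq a+3$ on $P_-$, while $\ell h\geq a$ on $P_+$, and $K_0\subset P_-$.

Let $T'$ be the bipartite graph whose vertices are the components of $P_-\cup P_+$ and of $R_\times$, and whose edges are the components of the intersection of these two sets. It is a tree because $K$ is simply connected. It has finitely many orbits of edges because $R$ meets only finitely many orbits of simplices. Its edge stabilizers are trivial because they preserve crossing components. We declare the components of $P_-$, $P_+$ and $R_\times$ to be respectively low, high and neutral.
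\end{proof}

We also need a relative form of the Hopf property for free products (compare \cite{DN}). We derive it from Kaplansky's theorem \cite{Kap}, \cite{Mon}: for any group $G$ and any square matrices $\alpha,\beta$ over $\mathbb{C}G$, the equation $\alpha\beta=1$ implies $\beta\alpha=1$. It follows that a surjective endomorphism of a finitely generated free $\Z G$--module is injective.

\begin{lem}\label{lem:hopf}
Suppose $G$ acts on a tree $T'$ without inversions, with finitely many orbits of edges, and with trivial edge stabilizers. If a surjective endomorphism $\Psi$ of $G$ is inner on each vertex stabilizer, then $\Psi$ is injective.
\end{lem}

\begin{proof}
Let $e$ be the number of orbits of edges, and let $\Delta$ be the kernel of the augmentation $C_0(T')\to\Z$ on cellular chains. Since $T'$ is a tree, we have $\Delta\cong C_1(T')\cong(\Z G)^e$.

The group $N=\ker\Psi$ meets each vertex stabilizer trivially, so it acts freely on $T'$. Let $G$ act on the connected graph $T''=N\backslash T'$ through the isomorphism $G/N\cong G$ given by $\Psi$. The edges of $T''$ form $e$ free orbits. The orbit of a vertex $v$ of $T'$ gives the orbit $G/\Psi(G_v)$ in $T''$, and this is isomorphic to $G/G_v$ by hypothesis. Thus $T''$ and $T'$ have isomorphic $G$--sets of vertices.

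The boundary map of $T''$ is therefore a surjection $(\Z G)^e\to\Delta\cong(\Z G)^e$. By Kaplansky's theorem it is injective. Hence $T''$ is a tree, and $N\cong\pi_1T''$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nested}}\label{sec:proofnested}
Take $a$ and $T'$ as in Lemma \ref{lem:tracks}. By Bass--Serre theory,
\[
G=A_1*\cdots*A_p*C_1*\cdots*C_q*F,
\]
where the $A_i$ and $C_j$ are the stabilizers of representatives for the orbits of low and high vertices, and $F$ is free of finite rank. We claim that each $C_j$ is trivial.

Let $M$ be the normal subgroup generated by the stabilizers of the components of $K_0$, and put $\bar G=G/M$. This group is finitely generated. Indeed, it is a quotient of the fundamental group of the finite graph obtained from the $1$--skeleton of $K$ by collapsing each component of $K_0$ to a point and passing to orbits. Since each of the given stabilizers is conjugate into some $A_i$, we have
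\[
\bar G=\bar A*C_1*\cdots*C_q
\]
where $\bar A$ is a quotient of $A_1*\cdots*A_p*F$.

By (a), the endomorphism $\Psi_{a-3}$ carries $M$ into itself, and so induces a surjective endomorphism of $\bar G$. By (b), this kills each $C_j$. Hence $\bar G$ is a quotient of $\bar A$. Writing $\rank$ for the least number of generators, we obtain
\[
\rank\bar A+\sum_j\rank C_j=\rank\bar G\leq\rank\bar A
\]
by Grushko's theorem. This proves the claim.

Each vertex stabilizer of $T'$ is now trivial or preserves a component of $\ell^{-1}[0,a+3]$. Since $a+3\leq m$, the endomorphism $\Psi_m$ is inner on all of them by (a). It is therefore injective by Lemma \ref{lem:hopf}.\qed

\section{Exceptional sets contain continua}\label{sec:6}

We return to the refinable map $r\colon X\to Y$. Let $S\subset Y$ be the \emph{exceptional set} of all $y$ such that $r^{-1}(y)$ lacks Property $UV^1$.

\begin{thm}\label{thm:continuum}
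If the exceptional set $S$ is nonempty, then it contains a nondegenerate continuum.
\end{thm}

This will be proved in \ref{sec:proofcont}. Until then, we suppose that $S$ is nonempty and contains no nondegenerate continuum, and we construct endomorphisms as in Theorem \ref{thm:nested}.

\subsection{The local group}\label{sec:local}
For a connected open set $V\subset Y$, let $U=r^{-1}V$, let $\pi\colon\tilde U\to U$ be the universal cover, and let $G$ be its group of deck transformations. Let $B$ be the set of $y\in V$ such that each neighborhood of $r^{-1}(y)$ contains a loop which is essential in $U$. Then $B$ is closed in $V$, and $B\subset S$. Since $S$ is nonempty, we may fix $V$ so that $B$ is nonempty. By Lemma \ref{lem:lc1}, $V$ has more than one point.

The locally compact space $B$ contains no nondegenerate continuum, and hence is zero dimensional. It therefore has a nonempty compact open subset $B_0$, and $B_0\neq V$ since $V$ is connected. By an \emph{isolating neighborhood}, we mean a compact neighborhood $C\subsetneq V$ of $B_0$ with $C\cap B=B_0$. These exist, and a compact neighborhood of $B_0$ contained in an isolating one is again isolating.

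Our collapses need not carry $U$ into itself. However, away from $B$ they have no effect on the universal cover, and this allows us to cut them off.

\begin{lem}\label{lem:patch}
For each isolating neighborhood $C$, there are an isolating neighborhood $C'\subset\inte C$ and a surjective endomorphism $\Phi$ of $G$ such that:
\begin{enumerate}
\item[\rm(i)] $\Phi$ is inner on the stabilizer of each component of $(r\pi)^{-1}(V- C)$;
\item[\rm(ii)] $\Phi$ kills the class of each loop in $r^{-1}C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose open sets $B_0\subset W_1\Subset W_2\Subset\inte C$. The compact set $D=C- W_1$ misses $B$. Hence there is a $\delta>0$ such that, for each $y\in D$, we have $N_\delta(y)\subset V$ and all loops in $r^{-1}N_\delta(y)$ are null-homotopic in $U$. Choose $\eps>0$ such that $N_\eps(C)\subset V$ and $N_\eps(W_2)\subset\inte C$, and such that each ball $N_\eps(y)$ lies in a connected open subset of $N_\delta(y)$. Let $\phi=gr$ be an $\eps$--collapse. Then $g(C)\subset U$, and we have a principal $G$--bundle $\phi^*\tilde U$ over $r^{-1}C$.

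For $x\in r^{-1}D$, Lemma \ref{lem:monotone} gives a path from $x$ to $\phi(x)$ in $r^{-1}N_\delta(r(x))$. Any two such paths are homotopic in $U$ with fixed ends. Transport along these paths therefore defines an isomorphism of principal $G$--bundles
\[
\theta\colon\tilde U\cong\phi^*\tilde U\qquad\text{over }r^{-1}D.
\]
It is continuous because a path which serves for $x$, when extended by short paths at its ends, also serves for the points near $x$. Use $\theta$ to glue $\tilde U$ over $r^{-1}(V-\overline W_1)$ to $\phi^*\tilde U$ over $r^{-1}(\inte C)$. We obtain a principal $G$--bundle $E$ over $U$. Since $\tilde U$ is simply connected, there is a map $\tilde U\to E$ over $U$. It is equivariant with respect to an endomorphism $\Phi$ of $G$, namely the monodromy of $E$.

On a component of $(r\pi)^{-1}(V- C)$, this map takes values in the first of the two glued bundles, and so it agrees with a deck transformation. This gives (i).

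The covering $g^*\tilde U$ of $C$ is trivial near each point. Since $B_0$ is compact and zero dimensional, it is covered by finitely many disjoint open sets over which this covering is trivial. Hence $g^*\tilde U$ is trivial over an isolating neighborhood $C'\subset W_1$. Then $E=r^*g^*\tilde U$ is trivial over $r^{-1}C'$, and this gives (ii).

For surjectivity, we must show that any two points of $E$ over a given point of $r^{-1}(V- C)$ are joined by a path in $E$. They are joined by a path in $\tilde U$. Cut this path into pieces lying alternately over $V-\overline W_1$ and over $W_2$, with division points lying over $W_2-\overline W_1\subset D$. The pieces of the first kind are already paths in $E$.

Let $\tilde\alpha$ be a piece of the second kind. Apply Definition \ref{defn:collapse} to $\alpha=\pi\tilde\alpha$, obtaining $\beta$ and $H$ in $r^{-1}(\inte C)$. Lift $H$ to $\tilde U$, starting from $\tilde\alpha$. The lifted homotopy ends at a lift of $\phi\beta$, which we regard as a path in $\phi^*\tilde U$ over $\beta$. By Definition \ref{defn:collapse}(ii), the two end tracks of $H$ are paths of the kind used to define $\theta$. Hence our new path runs from $\theta\tilde\alpha(0)$ to $\theta\tilde\alpha(1)$, and it may replace $\tilde\alpha$ in $E$.
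\end{proof}

\subsection{Proof of Theorem \ref{thm:continuum}}\label{sec:proofcont}
Fix an isolating neighborhood $C_0$. Choose a locally finite cover of $U$ by connected open sets whose closures are compact and lie in evenly covered open sets. The sheets over these sets form a locally finite cover of $\tilde U$ by connected open sets with compact closures. Let $K$ be the $2$--skeleton of the nerve of this cover of $\tilde U$.

The complex $K$ is simply connected, since $\tilde U$ is simply connected and the sheets are path connected. The group $G$ acts freely on $K$, since distinct sheets over a single set are disjoint. Let $K_0$ be the full subcomplex spanned by the sheets which miss $(r\pi)^{-1}C_0$. Only finitely many orbits of sheets meet $(r\pi)^{-1}C_0$, and each sheet meets only finitely many others. Hence $K_0$ contains all but a finite number $c$ of orbits of simplices. Put $m=4c+6$.

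We now apply Lemma \ref{lem:patch} repeatedly. This gives isolating neighborhoods $C_{j+1}\subset\inte C_j$ and surjective endomorphisms $\Phi_j$, for $0\leq j\leq m+1$, where $\Phi_j$ is associated with the pair $(C_j,C_{j+1})$. Choose maps $u_j\colon V\to[0,1]$ with $u_j=0$ off $C_j$ and $u_j=1$ on $C_{j+1}$, and put $u=\sum_ju_j$. Then
\[
\{u<j\}\subset V- C_j\qquad\text{and}\qquad\{u>j+1\}\subset C_{j+1}.
\]

For $i\geq0$, let $O_i\subset\tilde U$ be the open set where $|ur\pi-i|<1$. These sets cover $\tilde U$, and only consecutive ones can meet. Let $T$ be the graph whose vertices of level $i$ are the components of $O_i$, and whose edges are the components of the sets $O_i\cap O_{i+1}$. It is a tree because $\tilde U$ is simply connected. The sheets belonging to a component of $K_0$ have a connected union lying in $O_0$. Thus $T$ is a tree with levels for $(G,K,K_0)$.

The components of $\ell^{-1}[0,i]$ correspond to those of $(r\pi)^{-1}\{u<i+1\}$. Likewise, the components of $\ell^{-1}[i+3,\infty)$ correspond to those of $(r\pi)^{-1}\{u>i+2\}$. Hence the endomorphisms $\Psi_i=\Phi_{i+1}$, for $0\leq i\leq m$, satisfy the hypotheses of Theorem \ref{thm:nested} by Lemma \ref{lem:patch}. We conclude that $\Phi_{m+1}$ is injective.

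But $\Phi_{m+1}$ kills each loop in $r^{-1}C_{m+2}$, so all of these loops are null-homotopic in $U$. This is a contradiction, since $C_{m+2}$ is a neighborhood of the nonempty subset $B_0$ of $B$.\qed

\section{Refinable images of ANRs}\label{sec:7}

We can now assemble our results. Call a point $y\in Y$ \emph{regular} when $Y$ is locally simply connected at $y$, or when $r^{-1}(y)$ is Noetherian in the sense of \ref{sec:noethdef}.

\begin{thm}\label{thm:main}
Let $r\colon X\to Y$ be a refinable map, where $X$ is a compact ANR of any dimension. If each nondegenerate continuum in $Y$ contains a regular point, then $r$ is cell-like and $Y$ is an ANR.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lc1} and Theorem \ref{thm:noeth}, the exceptional set $S$ contains no regular point. Hence it contains no nondegenerate continuum, and it is empty by Theorem \ref{thm:continuum}. The result follows from Theorem \ref{thm:criterion}.
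\end{proof}

Since a nondegenerate continuum is uncountable and has positive dimension, Lemma \ref{lem:curve} now gives the following:

\begin{cor}\label{cor:countable}
Let $r\colon X\to Y$ be a refinable map, where $X$ is a compact ANR. Suppose that the set of $y\in Y$ with $\dim r^{-1}(y)\geq2$ is countable or, more generally, has dimension at most zero. Then $r$ is cell-like and $Y$ is an ANR. In particular, if $A\subset X$ is a nonempty closed set such that $X\to X/A$ is refinable, then $A$ is cell-like and $X/A$ is an ANR.
\end{cor}

In dimension two, this hypothesis holds automatically. We use the theorem of Borsuk and Sieklucki \cite{Sie}: in an uncountable family of $n$--dimensional closed subsets of an $n$--dimensional compact ANR, some two members have an $n$--dimensional intersection.

\begin{cor}\label{cor:dim2}
If $r\colon X\to Y$ is a refinable map, where $X$ is a compact ANR of dimension at most two, then $r$ is cell-like and $Y$ is an ANR. If $X$ is an absolute retract, then so is $Y$.
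\end{cor}

\begin{proof}
The point inverses of $r$ are disjoint, so only countably many of them can be two dimensional. Thus Corollary \ref{cor:countable} applies. The last statement follows since $r$ is a homotopy equivalence by \ref{sec:proofcrit}.
\end{proof}

\subsection{The remaining case}\label{sec:remaining}
We have not decided whether every refinable image of a compact ANR is an ANR. By the results above, a counterexample $r\colon X\to Y$ must have $\dim X\geq3$, and $Y$ must contain a nondegenerate continuum $Z$ with the following properties. The space $Y$ is not locally simply connected at any point of $Z$. Each point inverse over $Z$ is acyclic, has dimension at least two, and is not Noetherian.

The hypothesis on continua enters our argument only through the set $B_0$ of \ref{sec:local}. We need $B_0$ to be compact and open in $B$ in order to cut off a collapse, and we need it to be zero dimensional so that the resulting endomorphism kills all nearby loops.

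\begin{thebibliography}{99}

\bibitem{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov, \emph{Algebraic geometry over groups I. Algebraic sets and ideal theory}, J. Algebra 219 (1999), 16--79.

\bibitem{Del} T.~Delzant, \emph{Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie}, Ann. Inst. Fourier 49 (1999), 1215--1224.

\bibitem{DN} I.\,M.\,S.~Dey and H.~Neumann, \emph{The Hopf property of free products}, Math. Z. 117 (1970), 325--339.

\bibitem{Dun} M.\,J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

\bibitem{Eil} S.~Eilenberg, \emph{Sur les transformations \`a petites tranches}, Fund. Math. 30 (1938), 92--95.

\bibitem{FK} J.~Ford and G.~Kozlowski, \emph{Refinable maps on ANR's}, Topology Appl. 11 (1980), 247--263.

\bibitem{FR} J.~Ford and J.\,W.~Rogers, Jr., \emph{Refinable maps}, Colloq. Math. 39 (1978), 263--269.

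\bibitem{Han} O.~Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. 1 (1951), 389--408.

\bibitem{Kap} I.~Kaplansky, \emph{Fields and Rings}, University of Chicago Press, 1969.

\bibitem{Kat} H.~Kato, \emph{Refinable maps onto locally $n$-connected compacta}, Tsukuba J. Math. 4 (1980), 83--88.

\bibitem{Lac} R.\,C.~Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem{MS} S.~Marde\v si\'c and J.~Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{Mon} M.\,S.~Montgomery, \emph{Left and right inverses in group algebras}, Bull. Amer. Math. Soc. 75 (1969), 539--540.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sie} K.~Sieklucki, \emph{A generalization of a theorem of K.~Borsuk concerning the dimension of ANR-sets}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 10 (1962), 433--436.

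\end{thebibliography}

\end{document}
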